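\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{Scattering zippers and the energy of their spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\DM}{{\mathbb D}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\VM}{{\mathbb V}}
\newcommand{\WM}{{\mathbb W}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\eproof}{\hfill $\Box$\par\vspace{.2cm}}

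\begin{document}

\maketitle

\begin{abstract}
Up to gauge, semi-infinite scattering zippers with $L$ channels are in bijection with the non-trivial matrix-valued probability measures on the unit circle. This bijection is made quantitative. A weighted sum $\Rr$ over the reflection coefficients and the Dirichlet energy $\Ee$ of the spectral density, viewed as a loop of positive matrices, always satisfy $\Rr\leq\Ee\leq 2(e^{\Rr/2}-1)$. For $L\geq 2$ every pair of values allowed by these bounds occurs, and the lower bound is attained only if the channels decouple. A matrix version of the Golinskii-Ibragimov theorem follows, with no boundedness assumption on the density.
\end{abstract}

\section{Scattering zippers and spectral measures}

The data of a semi-infinite scattering zipper with $L$ channels are a boundary matrix $U\in\mbox{U}(L)$ and unitaries
$$
S_n\;=\;
\begin{pmatrix} \alpha_n & (\one-\alpha_n\alpha_n^*)^{\frac{1}{2}}U_n \\
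V_n(\one-\alpha_n^*\alpha_n)^{\frac{1}{2}} & -V_n\alpha_n^*U_n \end{pmatrix}\;,
\qquad n\geq 2\;,
$$
where $U_n,V_n\in\mbox{U}(L)$ and the $L\times L$ reflection coefficients obey $\|\alpha_n\|<1$. They define a unitary operator on $\ell^2(\{1,2,\ldots\},\CM^L)$,
$$
\UM\;=\;\VM\,\WM\;,\qquad \VM\;=\;S_2\oplus S_4\oplus\cdots\;,\qquad \WM\;=\;U\oplus S_3\oplus S_5\oplus\cdots\;.
$$
Its spectral measure $\mu=\vartheta(\UM)$ is the matrix-valued probability measure on $\SM^1$ with $\int\xi^k\mu(d\xi)=\pi_1^*\UM^k\pi_1$, where $\pi_1$ embeds $\CM^L$ as the first site. The model is due to Marin and Schulz-Baldes \cite{MS}, whose main result concerns the bijectivity of $\vartheta$.

\vspace{.2cm}

The aim here is to show that $\vartheta$ relates the sizes of the two objects, and to find the optimal form of this relation. The size of a zipper is measured by its {\it reflectivity}
$$
\Rr(\UM)\;=\;-\sum_{n\geq 2}\,(n-1)\,\log\det(\one-\alpha_n^*\alpha_n)\;,
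$$
which is finite exactly if $\sum_n n\|\alpha_n\|^2<\infty$. The size of $\mu$ is measured by its {\it energy} $\Ee(\mu)$, the least Dirichlet integral of a map from the unit disc to the positive matrices which has the density of $\mu$ as boundary value (Definition~\ref{def-energy}). The results are as follows:

\begin{itemize}

\item Every zipper satisfies $\Rr\leq\Ee\leq 2(e^{\Rr/2}-1)$. The bounds do not depend on $L$. For $L\geq 2$ they describe the exact range of the pair $(\Rr,\Ee)$, and $\Rr=\Ee<\infty$ forces the zipper to split into $L$ single channels (Theorem~\ref{theo-main}).

\item One has $\sum_n n\|\alpha_n\|^2<\infty$ if and only if $\mu$ has a density $W$ of class $H^{1/2}$ with respect to the Riemannian distance of positive matrices. In this case $\Rr$ is given by a sum rule in terms of an explicit kernel built from $W$ (Theorem~\ref{theo-explicit}).

\item Between these two classes the bijection is a homeomorphism (Corollary~\ref{coro-homeo}).

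\item The condition $\log W\in H^{1/2}$, which is the answer for $L=1$, remains necessary for $L\geq 2$, but is no longer sufficient (Proposition~\ref{prop-log}).

\end{itemize}

Let us place these statements in the literature. As a correspondence between sets, $\vartheta$ is completely understood. After two corrections (Theorem~\ref{theo-bijection}), the bijection of \cite{MS} is the matrix Verblunsky theorem of Delsarte, Genin and Kamp \cite{DGK}, see also \cite{DPS}. Degenerate and operator-valued measures are covered by the work of Constantinescu and Arlinski\u{\i}, see \cite{Arl}. The image of the class $\sum_n\|\alpha_n\|^2<\infty$ is given by the matrix Szeg\H{o} theorem \cite{DGK,DHKT}. For $L=1$, the identity $\Rr=\Ee$ is the sharp strong Szeg\H{o} theorem of Ibragimov and Golinskii \cite{GI,Sim}. For $L\geq 2$, the result known as the matrix strong Szeg\H{o} theorem \cite{Wid,Bot,Bin} assumes $W^{\pm 1}\in L^\infty\cap H^{1/2}$ and identifies $e^\Rr$ with Widom's operator determinant. This hypothesis is not necessary for $\Rr<\infty$, even if $L=1$. Peller \cite{Pel} expresses regularity properties of $\mu$ through a phase function obtained by factorizing $W$. Treil and Volberg \cite{TV} characterize the weaker property of complete regularity and show that $\log W\in\mbox{VMO}$ does not suffice for it. We know of no earlier necessary and sufficient condition on $W$ itself for $\Rr<\infty$, and of no earlier comparison of $\Rr$ with the energy for $L\geq 2$.

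\vspace{.2cm}

Several tools are borrowed. Proposition~\ref{prop-angles}(ii) is the Gelfand-Yaglom formula for the information between past and future \cite{GY}, and Proposition~\ref{prop-gradient} is a form of Widom's variation formula \cite{Wid}. The two factorizations of $W$ give solutions of the boundary value problem studied by Donaldson \cite{Don}. Section~\ref{sec-lower} completes a square in the manner of Bogomolny, and the proof of $\Ee\leq\Dd$ in Section~\ref{sec-explicit} imitates the local Douglas formula of Richter and Sundberg \cite{RS}. The new steps behind the upper bound are the gradient estimate of Proposition~\ref{prop-slope} and its use along a flow of Bernstein-Szeg\H{o} densities. Standard facts are listed in two appendices.

\section{Preliminaries on gauge and Toeplitz determinants}

Throughout, $|A|$ is the Hilbert-Schmidt norm of a matrix, $m$ is the normalized Lebesgue measure on $\SM^1$, and a dot denotes the derivative in $\theta$, where $\xi=e^{\imath\theta}$. The symbol $\|\cdot\|_2$ stands for the norm of $L^2(m)$ and for the Hilbert-Schmidt norm of operators. For a positive matrix-valued measure $\mu$ let $D_n$ be the Gram determinant in $L^2(\mu)$ of the functions $\xi^ke_i$ with $0\leq k<n$ and $1\leq i\leq L$. The measure is {\it non-trivial} if $D_n>0$ for all $n$.

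A {\it gauge transformation} replaces $(\VM,\WM)$ by $(g\VM g'^*,g'\WM g^*)$, where $g=\bigoplus_n g_n$ and $g'=\bigoplus_n g'_n$ with $g_n,g'_n\in\mbox{U}(L)$ and $g_1=\one$. It changes neither $\mu$ nor the singular values of the $\alpha_n$. A zipper is in {\it normal form} if $U=U_n=V_n=\one$ for all $n$.

\begin{theo}
\label{theo-bijection}
Each gauge class contains exactly one zipper in normal form, and $\vartheta$ induces a bijection from the gauge classes onto the non-trivial matrix-valued probability measures.
\end{theo}

\noindent {\bf Proof.} Let $\beta_n$ and $\gamma_n$ be the upper right and lower left blocks of $S_n$. For even $n$ they are transformed into $g_{n-1}\beta_ng_n'^*$ and $g_n\gamma_ng_{n-1}'^*$, and for odd $n$ the roles of $g$ and $g'$ are exchanged. The normal form requires $g'_1=U^*$ and positivity of all the new blocks. By polar decomposition this fixes $g_n$ and $g_n'$ recursively. Zippers in normal form are block CMV matrices, so (B1) of Appendix~B concludes the proof.
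\eproof

\noindent {\bf Remark} In \cite[Theorem 4]{MS} the range is stated to be all probability measures, and the gauge is fixed by $\det U_n=\det V_n=1$. Both points need the correction above. A measure with finite support is never in the range. Moreover, if all $\alpha_n$ vanish, then $\mu=\one\,m$ for every choice of $U_n$ and $V_n$, so that the determinant condition does not give injectivity for $L\geq2$.
\hfill $\diamond$

\vspace{.2cm}

For a non-trivial measure, normalized or not, let us set
$$
\Rr(\mu)\;=\;\sup_n\;\log\frac{D_n^2}{D_{2n}}\;.
$$
This quantity is invariant under $\mu\mapsto c^*\mu\,c$ for invertible $c$, and it is lower semicontinuous under weak convergence of non-trivial measures. Let $\Hh_+$ and $\Hh_-$ be the closed subspaces of $L^2(\mu)$ spanned by the $\xi^ke_i$ with $k\geq 0$ and $k<0$ respectively, and let $\Pi_\pm$ be the orthogonal projections onto them.

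\begin{proposi}
\label{prop-angles}
{\rm (i)} The sequence $\log(D_n^2/D_{2n})$ is non-decreasing, and $\Rr(\vartheta(\UM))=\Rr(\UM)$.

\noindent {\rm (ii)} If $\Rr(\mu)<\infty$, then $\Hh_-$ is the graph of a Hilbert-Schmidt operator $X:\Hh_+^\perp\to\Hh_+$, and
\begin{equation}
\label{eq-detX}
e^{\Rr(\mu)}\;=\;\det(\one+X^*X)\;.
\end{equation}
\end{proposi}

\noindent {\bf Proof.} (i) One may assume that $\mu$ is normalized. Put $\ell_k=-\log\det(\one-\alpha_{k+1}^*\alpha_{k+1})$. By (B2), $\log D_n=-\sum_{k\geq1}(n-k)_+\ell_k$. Hence $\log(D_n^2/D_{2n})=\sum_{k}\min\{k,(2n-k)_+\}\,\ell_k$, which increases to $\sum_k k\,\ell_k$.

(ii) Let $\Pi_\pm^n$ project onto the spans with $0\leq k<n$ and $-n\leq k<0$. Then $D_{2n}/D_n^2=\det(\one-\Pi^n_+\Pi^n_-\Pi^n_+)$. The singular values of $\Pi_+^n\Pi_-^n$ increase to the min-max singular values $s_j$ of $\Pi_+\Pi_-$, so that $\Rr(\mu)=-\sum_j\log(1-s_j^2)$. If this is finite, $\Pi_+\Pi_-$ is Hilbert-Schmidt and of norm less than $1$. As $\Hh_++\Hh_-$ is dense, $\Pi_+^\perp$ then maps $\Hh_-$ bijectively onto $\Hh_+^\perp$. Thus $\Hh_-$ is the graph of a bounded operator $X$. The formula for the projection onto a graph gives
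\begin{equation}
\label{eq-graph}
\Pi_+\Pi_-\Pi_+\;=\;XX^*(\one+XX^*)^{-1}\;,\qquad
\Pi_+^\perp\Pi_-^\perp\Pi_+^\perp\;=\;X^*X(\one+X^*X)^{-1}\;,
\end{equation}
and the first of these identities implies the claim.
\eproof

Extending $X$ by $0$ on $\Hh_+$, the projection onto $\Hh_+$ along $\Hh_-$ is $Q=\Pi_+-X$.

\section{The energy of a spectral measure}

Let $\PM_L$ be the cone of positive definite $L\times L$ matrices with the Riemannian metric $|Y|_A=|A^{-1/2}YA^{-1/2}|$. Its distance function is $d(A,B)=|\log(A^{-1/2}BA^{-1/2})|$.

\begin{defini}
\label{def-energy}
A map $G:\DM\to\PM_L$ is admissible if $\log G$ lies in the Sobolev space $H^1(\DM)$. Its boundary value is the exponential of the trace of $\log G$ on $\SM^1$, and its energy is
$$
\Ee[G]\;=\;\frac{1}{4\pi}\int_\DM d^2z\;|\nabla G|_G^2\;,\qquad |\nabla G|_G^2\;=\;|\partial_xG|_G^2+|\partial_yG|_G^2\;.
$$
The energy $\Ee(\mu)$ is the infimum of $\Ee[G]$ over all admissible $G$ whose boundary value $W$ satisfies $\mu=W\,dm$. It is infinite if there is no such $G$.
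\end{defini}

We also write $\Ee(W)$ and $\Rr(W)$ if $\mu=W\,dm$. For $L=1$, the Dirichlet principle gives $\Ee(W)=\sum_{k\geq1}k\,|(\widehat{\log W})_k|^2$.

\begin{theo}
\label{theo-main}
Let $\UM$ be any semi-infinite scattering zipper and $\mu=\vartheta(\UM)$.

\vspace{.1cm}

\noindent {\rm (i)} As an inequality in $[0,\infty]$,
\begin{equation}
\label{eq-main}
\Rr(\UM)\;\leq\;\Ee(\mu)\;\leq\;2\,\bigl(e^{\Rr(\UM)/2}-1\bigr)\;.
\end{equation}

\noindent {\rm (ii)} If these numbers are finite, then $\Rr(\UM)=\Ee(\mu)$ if and only if, in some orthonormal basis of $\CM^L$, the zipper is gauge equivalent to a direct sum of $L$ zippers with one channel.

\vspace{.1cm}

\noindent {\rm (iii)} For $L\geq2$, every pair of real numbers $\Rr\geq0$ and $\Ee$ satisfying {\rm \eqref{eq-main}} is realized by a zipper.
\end{theo}

The proof occupies the next three sections. Limits will be handled by the following lemma.

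\begin{lemma}
\label{lem-compact}
Suppose that $\Ee(W_k)$ and $\int dm\,|\log W_k|$ are bounded in $k$. Then a subsequence converges almost everywhere and in $L^1(m)$ to some $W$ with $\Ee(W)\leq\liminf_k\Ee(W_k)$.

Whenever $\Ee(W)<\infty$, one has $W^{\pm1}\in L^2(m)$, and the infimum is attained by a map $G$ which is smooth and harmonic in $\DM$. The loops $G_r(\xi)=G(r\xi)$ converge to $W$ in $L^1(m)$ as $r\to1$.
\end{lemma}

\noindent {\bf Proof.} Choose admissible $G_k=e^{\Lambda_k}$ with boundary values $W_k$ and $\Ee[G_k]\leq\Ee(W_k)+\frac1k$. By (A1) and the Poincar\'e inequality, the $\Lambda_k$ are bounded in $H^1(\DM)$. Along a subsequence they converge weakly to some $\Lambda$, and also almost everywhere on $\DM$ and on $\SM^1$. The energy density is a non-negative quadratic form in $\nabla\Lambda_k$ with coefficients continuous in $\Lambda_k$, so $\Ee[e^\Lambda]\leq\liminf\Ee[G_k]$. Inequality (A4) with $v=2|\Lambda_k|$ bounds $W_k^{\pm1}$ in $L^2(m)$, which upgrades the convergence of $W_k$ to $L^1(m)$.

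For a constant sequence $W_k=W$ this argument produces a minimizer, and it is smooth by (A3). The traces of $\log G(r\,\cdot)$ converge in $L^2(m)$, and (A4) again gives convergence of $G_r$ in $L^1(m)$.
\eproof

For a spectral density, $|\log t|\leq 2t-\log t$ and the Szeg\H{o} theorem (B2) show that
\begin{equation}
\label{eq-logbound}
\int dm\;|\log W|\;\leq\;2L+\Rr(W)\;.
\end{equation}

\section{The gradient of the reflectivity}

In this section $W:\SM^1\to\PM_L$ is smooth. Variations of $W$ are Hermitian-valued functions, with the scalar product $\langle Y,Z\rangle_W=\int dm\,\Tr(W^{-1}YW^{-1}Z)$. Let $P_+$ and $P_-$ be the projections of $L^2(m)$ onto the Fourier modes $k\geq0$ and $k<0$. For smooth $f$,
\begin{equation}
\label{eq-comm}
[f,P_\pm]\;\mbox{ has the smooth kernel }\;\pm\frac{f(\xi)-f(\eta)}{1-\xi\overline{\eta}}\;,\;\mbox{ equal to }\pm\imath\dot f(\xi)\mbox{ at }\eta=\xi\;.
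\end{equation}
By (B4) there are smooth factorizations $W=h_+^*h_+=h_-^*h_-$, where $h_+$ and $h_+^{-1}$ have only modes $k\geq 0$, while $h_-$ and $h_-^{-1}$ have only modes $k\leq0$. Let us introduce
$$
a_\pm\;=\;\mp\,\imath\,\dot h_\pm h_\pm^{-1}\;,\qquad
\nu_\pm\;=\;h_\pm^*(a_\pm+a_\pm^*)h_\pm\;,\qquad
u\;=\;h_+h_-^{-1}\;.
$$
Then $a_+$ has only positive and $a_-$ only negative modes, so $\int dm\,\Tr(a_\pm^2)=0$. Because
\begin{equation}
\label{eq-Wdot}
\dot W\;=\;\pm\,\imath\,h_\pm^*(a_\pm-a_\pm^*)h_\pm\;,
\end{equation}
it follows that
\begin{equation}
\label{eq-norms}
\|\nu_\pm\|_W^2\;=\;\|\dot W\|_W^2\;=\;2\,\|a_\pm\|_2^2\;.
\end{equation}
The function $u$ is unitary, hence $-\imath\,\dot uu^*=a_++ua_-u^*$ is Hermitian. Therefore
\begin{equation}
\label{eq-Gamma}
\Gamma\;:=\;h_+^*a_+h_++h_-^*a_-h_-\;=\;h_+^*(-\imath\,\dot uu^*)h_+\;=\;\tfrac12\,(\nu_++\nu_-)\;.
\end{equation}

\begin{proposi}
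\label{prop-gradient}
On smooth families of smooth loops, $\Rr$ is finite and smooth, and its variation is $\delta\Rr=\langle\Gamma,\delta W\rangle_W$.
\end{proposi}

\noindent {\bf Proof.} Regard $W$ as a multiplication operator and set $B=P_+WP_++P_-WP_-$. By \eqref{eq-comm}, $B-W$ is trace class. If $B_n$ and $W_n$ denote the compressions to the modes $-n\leq k<n$, then $D_n^2/D_{2n}=\det(\one+(B_n-W_n)W_n^{-1})$. As $W$ is bounded and strictly positive, $W_n^{-1}\to W^{-1}$ strongly. Thus $\Rr=\log\det(\one+(B-W)W^{-1})$, which is smooth in $W$, and
$$
\delta\Rr\;=\;\Tr\bigl(B^{-1}\delta B-W^{-1}\delta W\bigr)\;=\;\Tr\bigl((B^{-1}-W^{-1})\,\delta W\bigr)\;.
$$
The second equality holds because $B^{-1}(\delta B-\delta W)$ is trace class and off-diagonal. Now put $f_\pm=h_\pm^{-1}$. Multiplying out shows $B^{-1}=\sum_\pm f_\pm P_\pm f_\pm^*$, and so $B^{-1}-W^{-1}=\sum_\pm[f_\pm,P_\pm]f_\pm^*$. By \eqref{eq-comm} this operator has a smooth kernel with diagonal
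\begin{equation}
\label{eq-diag}
\imath\,\dot f_+f_+^*-\imath\,\dot f_-f_-^*\;=\;f_+a_+f_+^*+f_-a_-f_-^*\;=\;W^{-1}\Gamma\,W^{-1}\;.
\end{equation}
Integrating over the diagonal gives the result.
\eproof

\begin{proposi}
\label{prop-slope}
One has $\;e^{-\Rr(W)/2}\,\|\dot W\|_W\leq\|\Gamma\|_W\leq\|\dot W\|_W$.
\end{proposi}

\noindent {\bf Proof.} The second inequality follows from \eqref{eq-norms} and \eqref{eq-Gamma}. For the first, let us identify $L^2(\mu)$ with $L^2(m)$ by the unitary $\phi\mapsto h_+\phi$. Then $\Hh_+=\Ran P_+$ and $\Hh_-=h_+\Ran P_-=u\Ran P_-$. Hence
$$
\Pi_+\;=\;P_+\;,\qquad\Pi_-\;=\;uP_-u^*\;,\qquad X\;=\;P_+-h_+P_+h_+^{-1}\;=\;-[h_+,P_+]\,h_+^{-1}\;.
$$
For $j,k\geq0$ let $X_{jk}$ be the matrix element of $X$ from the mode $-k-1$ to the mode $j$. The kernel of $X$ is $\sum_{j,k}X_{jk}\,\xi^j\eta^{k+1}$, and by \eqref{eq-comm} its diagonal is $a_+$. The $n$th Fourier coefficient of $a_+$ is therefore the sum of the $n$ matrices $X_{jk}$ with $j+k+1=n$. By the Cauchy-Schwarz inequality,
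\begin{equation}
\label{eq-CS}
\|a_+\|_2^2\;\leq\;\sum_{j,k\geq0}(j+k+1)\,|X_{jk}|^2\;.
\end{equation}
On the other hand, $1+\|X\|^2\leq e^\Rr$ by \eqref{eq-detX}. Thus \eqref{eq-graph} implies
$$
XX^*\;\leq\;e^\Rr\,P_+uP_-u^*P_+\;,\qquad X^*X\;\leq\;e^\Rr\,P_-uP_+u^*P_-\;.
$$
The traces of the diagonal blocks of these inequalities read
$$
\sum_{k\geq0}|X_{jk}|^2\;\leq\;e^\Rr\sum_{n>j}|\hat u_n|^2\;,\qquad
\sum_{j\geq0}|X_{jk}|^2\;\leq\;e^\Rr\sum_{n>k}|\hat u_{-n}|^2\;.
$$
Multiply them by $j+\frac12$ and $k+\frac12$ respectively, and sum. Since $\sum_{0\leq j<n}(j+\frac12)=\frac{n^2}{2}$, the right side of \eqref{eq-CS} is at most $\frac12e^\Rr\|\dot u\|_2^2$. Finally $\|\dot u\|_2=\|\Gamma\|_W$ by \eqref{eq-Gamma}, and $2\|a_+\|_2^2=\|\dot W\|_W^2$ by \eqref{eq-norms}.
\eproof

\section{The lower bound and decoupling}
\label{sec-lower}

\noindent {\bf Proof} of the lower bound in Theorem~\ref{theo-main}(i). Assume $\Ee(\mu)<\infty$ and let $G$ be the minimizer from Lemma~\ref{lem-compact}. Apply the previous section to the loops $G_r$, with all norms taken at $G_r$. By \eqref{eq-norms}, \eqref{eq-Gamma} and Proposition~\ref{prop-gradient},
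$$
\tfrac12\,\|r\partial_rG_r\|^2+\tfrac12\,\|\dot G_r\|^2\;=\;r\partial_r\Rr(G_r)+\tfrac14\sum_\pm\|r\partial_rG_r-\nu_\pm\|^2\;.
$$
The integral of the left side with respect to $dr/r$ over $(0,1)$ is $\Ee[G]$. Also $\Rr(G_0)=0$, and $\liminf_{r\to1}\Rr(G_r)\geq\Rr(\mu)$ by semicontinuity. Consequently
\begin{equation}
\label{eq-square}
\Ee(\mu)\;\geq\;\Rr(\mu)+\frac14\sum_\pm\int_0^1\frac{dr}{r}\;\|r\partial_rG_r-\nu_\pm\|^2\;,
\end{equation}
which contains the claim.
\eproof

\noindent {\bf Proof} of Theorem~\ref{theo-main}(ii). By Theorem~\ref{theo-bijection}, the zipper splits as stated if and only if $\mu$ is diagonal in some orthonormal basis. In that case the scalar theorem (B5), applied to each diagonal entry, gives $\Ee\leq\Rr$ and hence equality.

Conversely, let $\Ee=\Rr<\infty$. Then \eqref{eq-square} forces $r\partial_rG_r=\nu_+=\nu_-$ for all $0<r<1$. Write $\partial=\partial_z$, so that $2z\partial=r\partial_r-\imath\partial_\theta$. Together with \eqref{eq-Wdot} one finds, on each circle $|z|=r$,
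$$
\phi_+\;:=\;z\,G^{-1}\partial G\;=\;h_+^{-1}a_+h_+\;,\qquad
\phi_-\;:=\;\overline z\,G^{-1}\overline\partial G\;=\;h_-^{-1}a_-h_-\;.
$$
Thus $\phi_+$ has only positive and $\phi_-$ only negative Fourier modes. The harmonic map equation in (A3) says that $\overline z\overline\partial\phi_++z\partial\phi_-=0$. The operators $z\partial$ and $\overline z\overline\partial$ preserve modes, so both terms vanish. Hence $G^{-1}\partial G$ and $\partial G\,G^{-1}=(G^{-1}\overline\partial G)^*$ are holomorphic in $\DM$.

These two properties persist under $G\mapsto c^*Gc$, so let us arrange $G(0)=\one$. Let $f$ and $g$ be the holomorphic solutions of $f'=f\,G^{-1}\partial G$ and $g'=\partial G\,G^{-1}g$ with $f(0)=g(0)=\one$. Then $Gf^{-1}$ is antiholomorphic. The matrix $(f^*)^{-1}Gf^{-1}$ is thus antiholomorphic and Hermitian, hence constant. This shows $G=f^*f$, and $G=gg^*$ follows in the same way. By polarization,
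$$
f(w)^*f(z)\;=\;g(z)\,g(w)^*\;,\qquad z,w\in\DM\;.
$$
Setting $w=0$ gives $f=g$. The matrices $f(z)$ are therefore normal and commute, so they can be diagonalized simultaneously. Undoing the normalization and letting $r\to1$, one obtains an invertible $c$ such that $c^*Wc$ is diagonal almost everywhere. As $\int dm\,W=\one$, the columns of $c$ are orthogonal. After normalization they form the desired basis.
\eproof

\section{The upper bound and its optimality}

Let $\Bb_N$ be the finite-dimensional manifold of those $W:\SM^1\to\PM_L$ for which $W^{-1}$ is a trigonometric polynomial of degree at most $N$.

\begin{lemma}
\label{lem-flow}
For every $W_0\in\Bb_N$, the equation $\partial_tW_t=-\Gamma(W_t)$ has a smooth solution for all $t\geq0$ which stays in a compact subset of $\Bb_N$.
\end{lemma}

\noindent {\bf Proof.} Let $W\in\Bb_N$. Since $f_\pm=h_\pm^{-1}=W^{-1}h_\pm^*$, the modes of $f_+$ lie in $[0,N]$ and those of $f_-$ in $[-N,0]$. By \eqref{eq-diag}, $W^{-1}\Gamma W^{-1}$ has degree at most $N$, which means that $\Gamma$ is tangent to $\Bb_N$. It is then the gradient of the smooth function $\Rr$ on $\Bb_N$ for the induced metric, hence a smooth vector field. Along its flow, \eqref{eq-Gamma} and \eqref{eq-diag} give
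$$
\partial_t\int dm\,\Tr\bigl(W_t+W_t^{-1}\bigr)\;=\;-\sum_\pm\sum_k|k|\,\bigl(|(\hat h_\pm)_k|^2+|(\hat f_\pm)_k|^2\bigr)\;\leq\;0\;.
$$
It remains to show that the set of $W\in\Bb_N$ with $\int dm\,\Tr(W+W^{-1})\leq C$ is compact. For a sequence in this set, a subsequence of the $W_k^{-1}$ converges to a trigonometric polynomial $T\geq0$. Suppose that $v^*Tv$ vanishes at some point for a unit vector $v$. The zero is at least double, so $1/(v^*Tv)$ is not integrable. In view of $v^*W_kv\geq1/(v^*W_k^{-1}v)$, this contradicts Fatou's lemma. Thus $T^{-1}\in\Bb_N$.
\eproof

\noindent {\bf Proof} of the upper bound in Theorem~\ref{theo-main}(i). First consider a non-constant $W_0\in\Bb_N$. Constant loops are fixed points of the flow, so no $W_t$ is constant. The function $\Rr_t=\Rr(W_t)$ satisfies $\partial_t\Rr_t=-\|\Gamma\|^2$, where norms are taken at $W_t$. Let us introduce the new time
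$$
\tau(t)\;=\;\int_0^tdt'\;\frac{\|\Gamma(W_{t'})\|}{\|\dot W_{t'}\|}\;.
$$
By Proposition~\ref{prop-slope} the integrand lies in $[e^{-\Rr_0/2},1]$, so $\tau$ is a diffeomorphism of $[0,\infty)$. Define $G(e^{-\tau(t)}\xi)=W_t(\xi)$ on the punctured disc. Since $\|\partial_\tau W\|=\|\dot W\|$, Proposition~\ref{prop-slope} yields
$$
\Ee[G]\;=\;\int_0^\infty\!d\tau\,\|\dot W\|^2\;=\;\int_0^\infty\!dt\,\|\dot W\|\,\|\Gamma\|\;\leq\;-\int_0^\infty\!dt\;e^{\Rr_t/2}\,\partial_t\Rr_t\;\leq\;2\,\bigl(e^{\Rr_0/2}-1\bigr)\;.
$$
The values of $G$ lie in a compact subset of $\PM_L$, and a point is removable for bounded functions with finite Dirichlet integral. Hence $G$ is admissible, and the bound is proved on $\Bb_N$.

Now let $\UM$ be in normal form with $\Rr(\UM)<\infty$. Replacing $\alpha_n$ by $0$ for $n>N+1$ gives, by (B3), densities in $\Bb_N$ which converge weakly to $\mu$ and have reflectivity at most $\Rr(\UM)$. By \eqref{eq-logbound} and Lemma~\ref{lem-compact}, a subsequence converges in $L^1(m)$ to some $W$. Then $\mu=W\,dm$ and $\Ee(W)\leq2(e^{\Rr(\UM)/2}-1)$.
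\eproof

\noindent {\bf Proof} of Theorem~\ref{theo-main}(iii). Take $\alpha_2=s\,e_1e_1^*$ with $s=\tanh\rho$, $\rho\geq 0$, let all other $\alpha_n$ vanish, and let $U_n=V_n=\one$. Only the boundary matrix $U$ will be varied. The reflectivity is always $\Rr=2\log\cosh\rho$, and the normal form has the single coefficient $\alpha_2U$. For $U=\one$ the zipper splits, so that $\Ee=\Rr$.

Next choose $U$ with $\alpha_2U=s\,e_1e_2^*$. Then
$$
W(\xi)\;=\;\begin{pmatrix}1&s\,\overline\xi\\ s\,\xi&1\end{pmatrix}\oplus\one_{L-2}\;.
$$
Indeed, this density has first moment $s\,e_1e_2^*$ and determinant $1-s^2$, so by (B2) its other coefficients vanish. Up to a congruence, $W$ runs once around the circle $|g|=\rho$ in the totally geodesic surface
$$
\left\{\left.\exp\begin{pmatrix}0&\overline g\\ g&0\end{pmatrix}\oplus\one_{L-2}\;\right|\;g=re^{\imath\varphi}\in\CM\right\}\;.
$$
By (A1) its metric is $2(dr^2+\sinh^2r\,d\varphi^2)$, so the convex disc $|g|\leq\rho$ has area $4\pi(\cosh\rho-1)$. Projecting a competitor $G$ onto this disc does not increase the energy, by (A2). For the projected map, $|\nabla G|_G^2$ is at least twice the Jacobian, and by Stokes' theorem the Jacobian integrates to the area. Hence $\Ee\geq2(\cosh\rho-1)=2(e^{\Rr/2}-1)$, and the upper bound is attained.

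Finally, by (B3) the density depends continuously on $U$ in the $C^1$ topology. Interpolating linearly between two loops at distance $\delta$ across an annulus of width $\delta$ costs an energy $O(\delta)$. Thus $\Ee$ is continuous in $U$. As $\mbox{U}(L)$ is connected, all intermediate values occur.
\eproof

\noindent {\bf Remark} By (B2), $\log D_n-n\int dm\log\det W$ increases to $\Rr$. The lower bound can thus be read as the estimate $D_n\leq\exp\bigl(n\int dm\log\det W+\Ee(W)\bigr)$ for block Toeplitz determinants of every size. For $n=1$ it is a matrix version of the Lebedev-Milin inequality (A4).
\hfill $\diamond$

\section{Explicit criteria and continuity of the bijection}
\label{sec-explicit}

The energy is defined by a variational problem, but its finiteness can be read off from the values of the density. For measurable $W:\SM^1\to\PM_L$ let us set
$$
\Dd(W)\;=\;\frac12\iint m(d\xi)\,m(d\eta)\;\frac{d(W(\xi),W(\eta))^2}{|\xi-\eta|^2}\;,
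$$
and let $K_W$ be the integral operator on $L^2(m)$ with kernel
$$
K_W(\xi,\eta)\;=\;\frac{W(\xi)^{\frac12}W(\eta)^{-\frac12}-W(\xi)^{-\frac12}W(\eta)^{\frac12}}{1-\xi\overline\eta}\;.
$$

\begin{theo}
\label{theo-explicit}
For a zipper with spectral measure $\mu$, the following are equivalent:

\vspace{.1cm}

\noindent {\rm (i)} $\sum_nn\,\|\alpha_n\|^2<\infty$.

\vspace{.1cm}

\noindent {\rm (ii)} $\mu=W\,dm$ with $W$ invertible almost everywhere and $\Dd(W)<\infty$.

\vspace{.1cm}

\noindent {\rm (iii)} $\mu=W\,dm$ with $W$ invertible almost everywhere and $K_W$ Hilbert-Schmidt.

\vspace{.1cm}

\noindent If they hold, then
\begin{equation}
\label{eq-sumrule}
\prod_{n\geq2}\det(\one-\alpha_n^*\alpha_n)^{-(n-1)}\;=\;\det(\one+K_W^*K_W)^{\frac12}\;,
\end{equation}
and
\begin{equation}
\label{eq-chain}
\Rr\;\leq\;\Ee\;\leq\;\Dd\;\leq\;\tfrac12\,\|K_W\|_2^2\;\leq\;e^\Rr-1\;.
\end{equation}
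\end{theo}

\noindent {\bf Proof.} (i) $\Rightarrow$ (iii). By Theorem~\ref{theo-main} and Lemma~\ref{lem-compact}, $\mu=W\,dm$ with $W^{\pm1}\in L^2(m)$. On trigonometric polynomials, the bounded operator $Q=\Pi_+-X$ retains the modes $k\geq0$. If $M$ denotes multiplication by $\xi$, then $Q-MQM^*$ is thus the map $\phi\mapsto\int dm\,\phi$. Identify $L^2(\mu)$ with $L^2(m)$ through $\phi\mapsto W^{1/2}\phi$. This map then has the kernel $W(\xi)^{1/2}W(\eta)^{-1/2}$. The operator $K=Q-Q^*=X^*-X$ is Hilbert-Schmidt, and $K-MKM^*$ has the kernel $(1-\xi\overline\eta)K(\xi,\eta)$. Comparison shows $K=K_W$. Since $K^*K=XX^*\oplus X^*X$, formula \eqref{eq-detX} gives \eqref{eq-sumrule} and the last inequality in \eqref{eq-chain}.

\vspace{.1cm}

(iii) $\Rightarrow$ (ii). Let $e^{\lambda_i}$ be the eigenvalues of $W(\xi)W(\eta)^{-1}$. Then
\begin{equation}
\label{eq-cosh}
|\xi-\eta|^2\,|K_W(\xi,\eta)|^2\;=\;\sum_i(2\cosh\lambda_i-2)\;\geq\;\sum_i\lambda_i^2\;=\;d(W(\xi),W(\eta))^2\;,
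\end{equation}
so that $\Dd\leq\frac12\|K_W\|_2^2$.

\vspace{.1cm}

(ii) $\Rightarrow$ (i). By Theorem~\ref{theo-main} it is enough to prove $\Ee\leq\Dd$. By (A1), $\log W\in H^{1/2}$. Assume first that $\log W$ is bounded. Its Poisson integral shows that $\Ee(W)<\infty$. Let $G$ be a minimizer, which by (A2) may be taken with $\log G$ bounded. Fix $\xi\in\SM^1$ and put $v(z)=\frac12d(G(z),W(\xi))^2$. Then $v\geq0$, and $\Delta v\geq|\nabla G|_G^2$ by (A3). The Riesz representation of $v$ at the point $r\xi$ implies
$$
\int m(d\eta)\,\frac{1-r^2}{|\eta-r\xi|^2}\,v(\eta)\;\geq\;\frac1{4\pi}\int_\DM d^2z\;\log\left(1+\frac{(1-r^2)(1-|z|^2)}{|z-r\xi|^2}\right)|\nabla G|_G^2\;.
$$
Divide by $1-r^2$, use $|\eta-r\xi|^2\geq r|\eta-\xi|^2$, and let $r\to1$. By Fatou's lemma,
$$
\frac12\int m(d\eta)\,\frac{d(W(\eta),W(\xi))^2}{|\eta-\xi|^2}\;\geq\;\frac1{4\pi}\int_\DM d^2z\;\frac{1-|z|^2}{|z-\xi|^2}\;|\nabla G|_G^2\;.
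$$
Integration over $\xi$ gives $\Dd\geq\Ee$. For general $W$, let $W_k$ be its projection onto the ball $\{|\log A|\leq k\}$. By (A2), $\Ee(W_k)\leq\Dd(W_k)\leq\Dd(W)$. As $W_k\to W$ pointwise and $|\log W_k|\leq|\log W|$, Lemma~\ref{lem-compact} completes the proof.
\eproof

\begin{coro}
\label{coro-homeo}
Equip the normal forms satisfying {\rm (i)} with the norm $(\sum_nn\|\alpha_n\|^2)^{1/2}$, and the densities of probability measures satisfying {\rm (ii)} with the metric $\|W-W'\|_{L^1}+\|K_W-K_{W'}\|_2$. Then $\vartheta$ is a homeomorphism between these two spaces.
\end{coro}

\noindent {\bf Proof.} It is a bijection by Theorems~\ref{theo-bijection} and \ref{theo-explicit}. A sequence of normal forms converges in norm if and only if each coefficient converges and the tails of the series for $\Rr$ are uniformly small. By (B3) this is equivalent to
\begin{equation}
\label{eq-conv}
W_k\,dm\to W\,dm\;\mbox{ weakly}\qquad\mbox{and}\qquad\Rr(W_k)\to\Rr(W)\;.
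\end{equation}
Convergence in the metric implies \eqref{eq-conv} because of \eqref{eq-sumrule}.

Conversely, assume \eqref{eq-conv}. By \eqref{eq-main}, \eqref{eq-logbound} and Lemma~\ref{lem-compact}, every subsequence has a further subsequence along which $W_k\to W$ in $L^1(m)$ and almost everywhere. The kernels $K_{W_k}$ are bounded in $L^2$ by \eqref{eq-chain} and converge almost everywhere, so they converge weakly to $K_W$. Hence the singular values obey $\liminf_ks_j(K_{W_k})\geq s_j(K_W)$ for each $j$. By \eqref{eq-sumrule} the sums $\sum_j\log(1+s_j^2)$ converge to the corresponding sum for $K_W$. The sequences $(\log(1+s_j^2))_j$ therefore converge in $\ell^1$, and so $\|K_{W_k}\|_2\to\|K_W\|_2$. Together with weak convergence this gives convergence in norm.
\eproof

\begin{proposi}
\label{prop-log}
If $\sum_nn\|\alpha_n\|^2<\infty$, then $\log W\in H^{1/2}$. For every $L\geq2$ the converse is false, even for absolutely continuous $\mu$.
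\end{proposi}

\noindent {\bf Proof.} The first claim follows from Theorem~\ref{theo-explicit} and (A1). For the second, compose $\log\log(1/|\theta|)$ with a Lipschitz function which vanishes on $(-\infty,0]$ and equals $k$ near each integer $k\geq1$. This gives a real $\lambda\in H^{1/2}$, supported in $|\theta|\leq1/e$, which equals $k$ on an arc $I_k$. Let $\varphi_k$ be $k^{-3}$ times a fixed smooth real bump function, rescaled to have its support inside $I_k$. The $H^{1/2}$ seminorm is invariant under rescaling, up to constants, so
$$
g\;=\;\lambda+\sum_{k\geq1}k\,(e^{\imath\varphi_k}-1)
$$
lies in $H^{1/2}$. Redefine $g$ near $\theta=\pi$ so that $g(-\xi)=-g(\xi)$, and set
$$
W\;=\;\frac1c\,\exp\begin{pmatrix}0&\overline g\\ g&0\end{pmatrix}\oplus\one_{L-2}\;,\qquad c\;=\;\int dm\,\cosh|g|\;<\;\infty\;.
$$
Then $\int dm\,W=\one$ and $\log W\in H^{1/2}$, and $W\,dm$ is a spectral measure by Theorem~\ref{theo-bijection}. On $I_k\times I_k$, the left side of \eqref{eq-cosh} equals $4\sinh^2(k)\,\bigl(1-\cos(\varphi_k(\xi)-\varphi_k(\eta))\bigr)$. Thus $\|K_W\|_2^2\geq C\,k^{-6}\sinh^2(k)$ for all large $k$, with some $C>0$, and condition (iii) of Theorem~\ref{theo-explicit} fails.
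\eproof

\noindent {\bf Remark} Two questions are not settled here. We have not classified the zippers with equality on the right of \eqref{eq-main}. Also, Theorem~\ref{theo-main} gives the exact range of $(\Rr,\Ee)$, but the upper bound on $\Dd$ in \eqref{eq-chain} is not claimed to be optimal.
\hfill $\diamond$

\section*{Appendix A: Positive matrices and harmonic maps}

The manifold $\PM_L$ is complete, simply connected and non-positively curved, and the congruences $A\mapsto c^*Ac$ form a transitive group of isometries. The facts below can be found in \cite[Chapter 6]{Bha} and \cite{Jos}, unless another source is given.

\begin{itemize}

\item[(A1)] If $\Lambda=\mbox{diag}(\lambda_1,\ldots,\lambda_L)$, the derivative of $\exp$ at $\Lambda$ maps $Y$ to a tangent vector of squared length $\sum_{i,j}|Y_{ij}|^2\bigl(\sinh(t_{ij})/t_{ij}\bigr)^2$, where $t_{ij}=(\lambda_i-\lambda_j)/2$. In particular, $|\nabla\log G|\leq|\nabla G|_G$ and $|\log A-\log B|\leq d(A,B)$.

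\item[(A2)] The nearest point projection onto a closed convex subset of $\PM_L$ does not increase distances. The balls $\{|\log A|\leq k\}$ are convex.

\item[(A3)] An energy minimizing map from a planar domain into a homogeneous Riemannian manifold is smooth in the interior and harmonic (Morrey \cite{Mor}). For $\PM_L$, the harmonic map equation is $\overline\partial(G^{-1}\partial G)+\partial(G^{-1}\overline\partial G)=0$. Its solutions satisfy $\Delta\,\frac12d(G,A)^2\geq|\nabla G|_G^2$ for every $A\in\PM_L$.

\item[(A4)] Every real $v\in H^1(\DM)$ obeys the Lebedev-Milin inequality
$$
\log\int dm\,e^v\;\leq\;\int dm\,v+\frac1{4\pi}\int_\DM d^2z\,|\nabla v|^2\;.
$$
It follows from (B5) and the Dirichlet principle.

\end{itemize}

\section*{Appendix B: Matrix orthogonal polynomials}

A zipper in normal form is the block CMV matrix of \cite[Section 3]{DPS} with Verblunsky coefficients $\alpha_2^*,\alpha_3^*,\ldots$. In this notation the following holds.

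\begin{itemize}

\item[(B1)] The map $\vartheta$ is a bijection from the normal forms onto the non-trivial matrix-valued probability measures \cite{DGK}, \cite[Theorem 3.12]{DPS}.

\item[(B2)] One has $D_{n+1}/D_n=\prod_{k=2}^{n+1}\det(\one-\alpha_k^*\alpha_k)$. If $W$ is the density of the absolutely continuous part of $\mu$, then $\int dm\,\log\det W=\sum_{k\geq2}\log\det(\one-\alpha_k^*\alpha_k)$ \cite{DGK,DHKT}.

\item[(B3)] The moments of order up to $N$ and the coefficients $\alpha_2,\ldots,\alpha_{N+1}$ are continuous functions of each other. If all later coefficients vanish, then $\mu=W\,dm$, where $W^{-1}$ is a positive definite trigonometric polynomial of degree at most $N$ which depends continuously on the coefficients \cite[Section 3]{DPS}.

\item[(B4)] Every smooth $W:\SM^1\to\PM_L$ can be written as $h^*h$, where $h$ and $h^{-1}$ are smooth and extend holomorphically to $\DM$ \cite{CG}. Applying this to $W(\overline\xi)$ gives the second factorization.

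\item[(B5)] For $L=1$, one has $\Rr(\mu)<\infty$ if and only if $\mu=e^v\,dm$ with $v\in H^{1/2}$, and then $\Rr(\mu)=\sum_{k\geq1}k|\hat v_k|^2$ \cite{GI,Sim}.

\end{itemize}

\end{document}
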